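\documentclass[12pt,twoside]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Cset}{{\mathbb C}}
\newcommand{\Nset}{{\mathbb N}}
\newcommand{\Rset}{{\mathbb R}}
\newcommand{\Zset}{{\mathbb Z}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Q}{{\mathcal Q}}
\renewcommand{\H}{{\mathcal H}}
\newcommand{\go}{{G^{\circ}}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Highest weights for commutative fusion rules]
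{Highest weights and finiteness for compact matrix quantum groups with commutative fusion rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finitely generated tensor $C^*$-category with conjugates and commutative fusion rules has a theory of highest weights. There is an ordered lattice, a highest weight map on irreducible objects with fibres of bounded size, and a character homomorphism from the representation ring to the group algebra of the lattice. No braiding, amenability or growth condition is assumed. The number of irreducible objects of length at most $n$ is comparable to $n^r$, where $r$ is the rank of the lattice.

We deduce that every compact matrix quantum group with commutative fusion rules is of Lie type. All its quotients are compact matrix quantum groups, and it has a largest finite quotient. It has finite Gelfand--Kirillov dimension if it is coamenable, and exponential growth otherwise.
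\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The representation theory of a compact Lie group is governed by a lattice. Irreducible representations have highest weights, these add under tensor products, and characters restrict to trigonometric polynomials on a maximal torus. The main finiteness properties of the representation theory can be read from this picture. After S.~L.~Woronowicz introduced compact matrix quantum groups \cite{W}, S.~Wang asked for an analogue of Cartan--Weyl theory in the new setting \cite{Wang_problems, Wang}. Some restriction is necessary, since the dual of any finitely generated discrete group is a compact matrix quantum group.

L.~S.~Cirio, A.~D'Andrea, C.~Pinzari and S.~Rossi proposed to look for the right restriction in the representation ring \cite{CDPR}. They call a compact quantum group $G$ of {\em Lie type} if increasing chains of full tensor subcategories of $\Rep(G)$, closed under conjugates and subobjects, stabilize. Such a $G$ is a matrix quantum group, and so are all of its quotients. If moreover its torsion representations commute and form a normal subcategory, they prove that the identity component $\go$ is normal and that $\go\backslash G$ is finite. Their examples of Lie type with commutative fusion rules come from the further assumption that the representation ring $R(G)$ is finitely generated as a ring.

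That assumption is not a formal consequence of the existence of a generating representation. A generating representation produces the irreducibles by tensor products {\em and passage to subobjects}, and the second operation is not a ring operation. Indeed $A_u(F)$ is not of Lie type \cite{CDPR}, and A.~Chirvasitu and I.~Patri constructed a compact matrix quantum group whose representation ring is not finitely generated \cite{CP}. For compact Lie groups, finite generation is a theorem of G.~Segal \cite{Segal}, which uses the structure of the group.

Commutativity of the fusion rules is shared by compact groups, their deformations, the free orthogonal quantum groups and the quantum permutation groups. To our knowledge, however, no general structure theorem has been derived from it. Reconstruction theorems such as \cite{KW, NY1} start from the fusion rules of a given Lie group. The growth of compact Lie groups was determined in \cite{BV, DPR}, and \cite[Proposition 4.3]{DPR} shows that, when $R(G)$ is commutative, polynomial growth may be checked on one irreducible at a time.

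The purpose of this paper is to show that commutativity alone produces a weight theory. Let $\T$ be a tensor $C^*$-category with conjugates and a generating object, and assume only that $uv\simeq vu$ for all objects $u$, $v$. Our main result, Theorem \ref{main}, gives a totally ordered lattice $\Lambda\simeq\Zset^r$ and a map $h$ from irreducible objects to $\Lambda$ such that
$$\max\{h(w): w<yz\}=h(y)+h(z),\qquad \delta(y,z)\leq C\,(1+\|h(y)-h(z)\|),$$
where $\delta$ is the distance in the fusion graph. Thus $h$ determines an irreducible object up to a bounded number of possibilities. The number of irreducibles of length at most $n$ is comparable to $n^r$. In Theorem \ref{characters} we construct a ring homomorphism $\ch: R(\T)\to\Rset[\Lambda]$ with non-negative coefficients, for which $h(y)$ is the highest weight of $\ch(y)$. It plays the role of restriction to a maximal torus. The sum of the coefficients of $\ch(y)$ is the norm of the fusion matrix of $y$, and it grows at most polynomially (Theorem \ref{dimensions}).

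There are two groups of consequences. First, every tensor subcategory of $\T$ is finitely generated, and the torsion subcategory is finite (Theorem \ref{noetherian}). Hence a compact quantum group with commutative fusion rules is of Lie type if and only if it is a matrix quantum group. For this class, the finiteness hypothesis in the almost connectedness theorem of \cite{CDPR} is therefore automatic (Corollary \ref{lietype}). The normality hypothesis is not (Example \ref{notnormal}). Second, such a matrix quantum group is coamenable if and only if it has finite Gelfand--Kirillov dimension, and intermediate growth does not occur (Corollary \ref{growth}).

We next describe the method and its sources. The endomorphism algebras of $\T$ form commuting squares, and these provide couplings for the random walk on irreducible objects studied in \cite{HI, NY2}. When the fusion rules commute, the couplings say that the walk has non-negative curvature in the sense of Y.~Ollivier \cite{Ollivier}. This yields monotonicity properties like those of the intersection numbers of a distance-regular graph \cite{BCN}. A Bochner type identity, in the spirit of \cite{BE}, turns them into exact commutation relations between pieces of the fusion matrix. We construct $h$ one coordinate at a time, using H\"older's theorem on ordered groups. Finite generation of subcategories then follows from the short basis argument of M.~Gromov \cite{Gromov}.

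Polynomial growth of graphs with non-negative Ollivier curvature has recently been proved by S.~Bai, H.~Cheng and B.~Hua \cite{BCH}; see \cite{BB} for the structure of transitive ones. These results concern the simple random walk, and we do not use them. Our walk is reversible for the square of the quantum dimension, which grows exponentially already for $\SU_q(2)$.

The paper is organized as follows. Section 2 fixes notation and contains the coupling lemma. In Section 3 we study valuations on the fusion rules and construct one that we call complete. In Section 4 we show that it is a highest weight map. Section 5 deals with characters and dimensions, and Section 6 with the applications to compact quantum groups.

\section{Preliminaries}

\subsection{Tensor $C^*$-categories and the fusion graph}\
\medskip

\noindent Throughout, $\T$ is a tensor $C^*$-category with conjugates, subobjects, direct sums and irreducible unit $\iota$; see \cite{LR, NT}. We write $uv$ for the tensor product, $(u,v)$ for the space of arrows and $R(\T)$ for the Grothendieck ring. Let $I$ be the set of classes of irreducible objects. We write $w<u$ if $w\in I$ occurs in $u$. Subcategories are always full and closed under tensor products, conjugates, subobjects and direct sums. We make two standing assumptions.
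\begin{itemize}
\item[{\rm a)}] The fusion rules are commutative: $uv\simeq vu$ for all $u$, $v$. The isomorphisms need not be natural.
\item[{\rm b)}] There is an object $x$ such that every irreducible occurs in a power of $x$. We choose $x$ self-conjugate and with $\iota<x$.
\end{itemize}

Let $N_{uy}^w$ be the multiplicity of $w$ in $uy$. The fusion matrix $A_u$ acts on $\ell^2(I)$ by $A_uy=\sum_wN_{uy}^w\,w$. One has $A_{uv}=A_uA_v$ and, by Frobenius reciprocity, $A_u^*=A_{\overline u}$. A {\em dimension function} is a unital ring homomorphism $D:R(\T)\to\Rset$ with $D(\overline y)=D(y)>0$ for $y\in I$. The intrinsic dimension $d$ is an example. Every dimension function satisfies $\|A_u\|\leq D(u)$, see \cite[Section 2.7]{NT}. Since $w<uy$ implies $y<\overline uw$, we also have
\begin{equation}\label{ratio}
D(u)^{-1}\leq D(w)/D(y)\leq D(u),\qquad y\in I,\quad w<uy.
\end{equation}

Set $\delta(y,z)=\min\{n\geq0: z<x^ny\}$. This is a metric on $I$. We write $B(A,n)$ for the set of points at distance at most $n$ from a point or subset $A$. A {\em path} is a sequence in which consecutive terms are at distance at most $1$. The length of $y\in I$ is $|y|=\delta(\iota,y)$, and $|u|$ denotes the largest length of a component of $u$. By commutativity, $\delta(y,w)\leq|u|$ whenever $w<uy$ or $w<yu$.

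\subsection{Traces and random walks}\
\medskip

\noindent Let $\tr_u$ be the normalized categorical trace on $(u,u)$. It gives the value $d(w)/d(u)$ to a minimal projection of type $w$, and $\tr_{uv}=\tr_v\circ(\tr_u\otimes1)$, where $\tr_u\otimes1$ is the partial trace. For a non-zero object $u$ consider the Markov kernel
$$P_u(y,w)=N_{uy}^w\,\frac{d(w)}{d(u)d(y)},\qquad y,w\in I.$$
By \eqref{ratio} its non-zero entries are at least $d(u)^{-2}$. We set $p=d(x)^{-2}$. In particular $B(y,1)$ has at most $1/p$ elements.

For $f:I\to\Rset$ and an object $v$, let $f_v\in(v,v)$ be the central element acting as $f(w)$ on the isotypic component of type $w$. It is natural in $v$, so
\begin{equation}\label{partial}
(\tr_u\otimes1)(f_{uv})=(P_uf)_v,
\end{equation}
as one checks for irreducible $v$. The next lemma is the form in which we shall use the commuting square given by $(uy,uy)$ and $(yz,yz)$ in $(uyz,uyz)$.

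\begin{lemma}\label{coupling}
Let $y,z,w\in I$ with $w<yz$, and let $u$ be a non-zero object. There is a pair of random variables $y'$, $w'$, with laws $P_u(y,\cdot)$ and $P_u(w,\cdot)$, such that $w'<y'z$ always holds.
\end{lemma}
\begin{proof}
For an object $v$ and $s\in I$, let $q_v^s\in(v,v)$ be the isotypic projection of type $s$. Put $q=1_u\otimes q_{yz}^w$ and
$$\pi(y',w')=\tr_{uyz}\big(q\,(q_{uy}^{y'}\otimes1_z)\,q_{uyz}^{w'}\big)\big/\tr_{uyz}(q).$$
The last projection in the numerator is central. So the numerator is the trace of a product of two projections, and $\pi\geq0$. It vanishes unless $w'<y'z$. Summing over $y'$ and using \eqref{partial} with $v=yz$ gives $P_u(w,w')$. Summing over $w'$ and using \eqref{partial} with $v=y$ gives $P_u(y,y')$.
\end{proof}

\section{Valuations}

In this section we introduce the maps among which the highest weight will be found. The aim is Theorem \ref{complete}, which is proved by adding coordinates to a valuation for as long as this is possible.

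\subsection{Valuations and ideals}\

\begin{defn}
Give $\Rset^k$, $k\geq0$, the lexicographic order. A {\em valuation} is a map $h:I\to\Rset^k$ such that $\max\{h(w):w<yz\}=h(y)+h(z)$ for all $y,z\in I$.
\end{defn}

Given a valuation $h$, we have $h(\iota)=0$, and we set
$$y*z=\{w<yz: h(w)=h(y)+h(z)\}.$$
This set is finite and non-empty. We extend $*$ to subsets of $I$ by taking unions. The resulting product is commutative. It is also associative, because both bracketings of $y*z*v$ consist of the $w<yzv$ with $h(w)=h(y)+h(z)+h(v)$.

An {\em ideal} is a non-empty set $J\subset I$ with $J*I\subset J$. The intersection of two ideals contains their product, so it is an ideal. We say that a property holds {\em eventually} if it holds at all points of some ideal, and limits of functions on $I$ are understood in this sense. Suppose that a function $F$ on an ideal $J$ is bounded below and {\em decreasing}, meaning that $F(w)\leq F(y)$ for $y\in J$ and $w\in y*I$. Then $F$ converges to $\inf F$, since each set $\{F<\inf F+\varepsilon\}$ is an ideal.

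Let $\nu^u_y$ be the law of the increment $h(y')-h(y)$, where $y'$ has law $P_u(y,\cdot)$, and write $\nu_y=\nu_y^x$. If $w\in y*z$, the pair given by Lemma \ref{coupling} satisfies
\begin{equation}\label{monotone}
h(w')-h(w)\leq h(y')-h(y),\quad\text{with equality if and only if } w'\in y'*z.
\end{equation}
Hence each of the functions $y\mapsto\nu_y^u([\mu,\infty))$ is decreasing. It follows that $\nu^u_y$ converges, provided that it is eventually supported in a fixed finite set.

\subsection{Regular valuations}\

\begin{defn}
A valuation is {\em regular} if $\nu_y$ is eventually supported in a fixed finite set. We then denote by $\nu$ the limit of $\nu_y$ and by $\Pi$ the support of $\nu$.
\end{defn}

For the rest of this subsection $h$ is regular. Since the atoms of $\nu_y$ have mass at least $p$, we eventually have $\supp\nu_y=\Pi$. In particular $0\in\Pi$ and $|\Pi|\leq1/p$.

\begin{prop}\label{stable}
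One has $\Pi=-\Pi$. There is an ideal $\Omega$ such that, for all $y\in\Omega$ and $z\in I$,
$$\supp\nu_y=\Pi,\qquad B(y*z,1)=B(y,1)*z.$$
\end{prop}
\begin{proof}
Let $J_0$ be an ideal on which $\supp\nu_y=\Pi$ and each $\nu_y([\mu,\infty))$, $\mu\in\Pi$, differs from its limit by less than $p/(2|\Pi|)$. Let $y\in J_0$ and $w\in y*z$. For $u=x$, the probability of strict inequality in \eqref{monotone} is at most
$$\sum_{\mu\in\Pi}\big(\nu_y([\mu,\infty))-\nu_w([\mu,\infty))\big)<p.$$
Each value of $y'$, and each value of $w'$, has probability at least $p$. Therefore
\begin{itemize}
\item[{\rm i)}] for every $w'\in B(w,1)$ there is $y'\in B(y,1)$ with $w'\in y'*z$,
\item[{\rm ii)}] for every $y'\in B(y,1)$ there is $w'\in B(w,1)$ with $w'\in y'*z$.
\end{itemize}
By i), $B(y*z,1)\subset B(y,1)*z$. Thus $\Omega=J_0*J_0$ satisfies $B(\Omega,1)\subset J_0$. Reversing the steps that start at a point of $\Omega$ shows that $\Pi=-\Pi$. Finally let $y\in\Omega$, $y'\in B(y,1)$ and $w'\in y'*z$. Since $y'\in J_0$, we may apply ii) to the pair $y'$, $w'$ and to the neighbour $y$ of $y'$. We obtain a point of $y*z$ in $B(w',1)$.
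\end{proof}

The proposition gives $B(\Omega*J,1)\subset J$ for every ideal $J$. By induction,
\begin{equation}\label{thick}
B(\Omega^{*n}*J,\,n)\subset J.
\end{equation}
So a property that holds eventually also holds eventually on the whole ball $B(y,n)$, for any fixed $n$. We shall use this without further mention.

\begin{lemma}\label{connected}
Let $J$, $J'$ be ideals and $a\in J\cap\Omega$. If $B(J',|a|)\subset J$, then any two points of $J'$ are joined by a path in $J$.
\end{lemma}
\begin{proof}
Let $y\in J'$ and $b\in a^{*n}$, with $n>|y|$. A point $w\in y*b$ is reached from $y$ by a chain $y_{i+1}\in y_i*a$. This chain lies in $J'$, so $w$ is joined to $y$ in $J$. Moreover $\delta(w,b)\leq|y|$, and $B(b,n-1)\subset J$ by \eqref{thick}. So $y$ is joined to $b$ in $J$. The same $b$ serves for two given points.
\end{proof}

We decompose the fusion matrices according to $h$. Let $A_u^\lambda y$ be the part of $A_uy$ supported on the $w$ with $h(w)=h(y)+\lambda$. The transpose of $A_u^\lambda$ is $A_{\overline u}^{-\lambda}$. For $\mu\in\Pi$ we put $E_\mu=A_x^\mu$, and we denote by $e_\mu(y)$ the support of $E_\mu y$.

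\begin{prop}\label{bochner}
Let $u$ be a non-zero object. Eventually in $y$, one has $A_u^\lambda E_\mu y=E_\mu A_u^\lambda y$ for all $\lambda$ and all $\mu\in\Pi$.
\end{prop}
\begin{proof}
Eventually $B(y,|u|)\subset\Omega$. Then $\nu_y^u$ is supported on the sums of $|u|$ elements of $\Pi$, so it converges. Choose a linear functional $\xi$ on $\Rset^k$ that is injective on $\Pi$, and put $f=\xi\circ h$. The function $P_uf-f$, whose value at $y$ is $\int\xi\,d\nu_y^u$, converges.

Consider the following self-adjoint elements of $(uyx,uyx)$:
$$V=1_u\otimes(f_{yx}-f(y)),\qquad V'=f_{uyx}-f_{uy}\otimes1_x.$$
By commutativity of the fusion rules and \eqref{partial},
\begin{gather*}
\tr(V^2)=\int\xi^2\,d\nu_y,\qquad \tr(V'^2)=\sum_{y'}P_u(y,y')\int\xi^2\,d\nu_{y'},\\
\tr(VV')=\sum_wP_x(y,w)\,\big(f(w)-f(y)\big)\big(P_uf(w)-P_uf(y)\big).
\end{gather*}
All three quantities converge to $\int\xi^2\,d\nu$. Hence $\tr((V-V')^2)\to0$. Non-zero projections of $(uyx,uyx)$ have trace at least $d(ux)^{-2}$, so $\|V-V'\|\to0$.

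Eventually $V$ and $V'$ have spectrum in $\xi(\Pi)$. Their spectral projections at $\xi(\mu)$ are then the values at $V$ and $V'$ of a fixed polynomial. So these projections are eventually at distance less than $1$, and hence equivalent. The corresponding subobjects have classes $A_uE_\mu y$ and $E_\mu A_uy$. It remains to compare the components with a given value of $h$.
\end{proof}

From now on we shrink $\Omega$ so that $E_\mu E_\kappa y=E_\kappa E_\mu y$ for $y\in\Omega$ and $\mu,\kappa\in\Pi$. Put
$$\Omega_n=\{y:B(y,n)\subset\Omega\}.$$
For $y\in\Omega_n$, Proposition \ref{stable} gives $B(y*z,n)=B(y,n)*z$. So $\Omega_n$ is an ideal, and $\Omega*\Omega_n\subset\Omega_{n+1}$ by \eqref{thick}. When a word of length at most $n$ in the $E_\mu$ is applied to $y\in\Omega_n$, its letters may be permuted freely.

The monoid $\{m\in\Nset^\Pi:\sum m_\mu\,\mu=0\}$ is generated by its minimal non-zero elements, and these are finitely many by Dickson's lemma. Fix an integer $L\geq2$ such that $\sum m_\mu\leq L$ for each of them. We define a reflexive and symmetric relation on $I$ by
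$$\sigma(y)=\{y'\in B(y,L):h(y')=h(y)\}.$$

\begin{lemma}\label{sigma}\quad
\begin{itemize}
\item[{\rm a)}] If $y\in\Omega_n$, $y'\in B(y,n)$ and $h(y')=h(y)$, then $y'\in\sigma^n(y)$.
\item[{\rm b)}] If $y\in\Omega_L$, then $\sigma(y*z)=\sigma(y)*z$ for all $z\in I$.
\item[{\rm c)}] If $y\in\Omega_{L+1}$, then $\sigma(e_\mu(y))=e_\mu(\sigma(y))$ for all $\mu\in\Pi$.
\end{itemize}
\end{lemma}
\begin{proof}
a) The point $y'$ lies in the support of $E_{\mu_n}\cdots E_{\mu_1}y$, for some $\mu_i\in\Pi$ with sum zero. Rearrange this word as a product of at most $n$ words, each of length at most $L$ and of total weight zero.

b) Take the part of $B(y*z,L)=B(y,L)*z$ on which $h=h(y)+h(z)$.

c) For $w\in\Omega_L$, the set $\sigma(w)$ is the union of the supports of the words of length $L$ and total weight zero, applied to $w$. Now permute the letters.
\end{proof}

\subsection{Refining a regular valuation}\
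\medskip

\noindent A new coordinate may a priori have infinitely many increments. We show that this does not happen.

\begin{prop}\label{refine}
Let $h:I\to\Rset^k$ be a regular valuation, and let $g:I\to\Rset$ satisfy
\begin{equation}\label{second}
\max\{g(w):w\in y*z\}=g(y)+g(z),\qquad y,z\in I.
\end{equation}
Then $h'=(h,g):I\to\Rset^{k+1}$ is a regular valuation.
\end{prop}
\begin{proof}
Clearly $h'$ is a valuation. We write $*'$ and $\nu'_y$ for its product and laws; the symbols $*$, $\Pi$, $\Omega_n$ and $e_\mu$ still refer to $h$. Since $y*'z\subset y*z$, every ideal for $h$ is an ideal for $h'$.

We first bound the increments of $g$. For $y,z\in\Omega$, Proposition \ref{stable} gives $e_\mu(y)*z=e_\mu(y*z)=y*e_\mu(z)$. By \eqref{second}, the number $\max_{e_\mu(y)}g-g(y)$ is therefore independent of $y\in\Omega$. Let $M\geq1$ be an upper bound for these numbers. Applying the bound at both ends of a step shows that $\nu'_y$ is supported in $\Pi\times[-M,M]$ for $y\in\Omega_1$.

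List $\Pi$ as $\mu_1<\mu_2<\dots$ and define $\theta(\mu_i,t)=3Mi+t$ on $\Pi\times[-M,M]$. The map $\theta$ is strictly increasing. If two points have different first coordinates, their images differ by at least $1$. For $y\in\Omega_1$ put $m(y)=\int\theta\,d\nu'_y$. We claim that
\begin{equation}\label{defect}
m(w)\leq m(y)+\big(g(y)+g(z)-g(w)\big),\qquad y\in\Omega_1,\quad z\in I,\quad w\in y*z.
\end{equation}
The term in brackets is non-negative. Use the pair $y'$, $w'$ of \eqref{monotone}. If the inequality there is strict, the increment at $w$ has a smaller value of $\theta$ than the increment at $y$. Otherwise $w'\in y'*z$, so $g(w')\leq g(y')+g(z)$, and the two values of $\theta$ differ by at most the term in brackets. This proves \eqref{defect}. With $m_*=\inf m$, the sets
$$J_\varepsilon=\{y\in\Omega_1:m(y)<m_*+\varepsilon\}$$
are thus ideals for $h'$.

Next we identify the limit of the increments. Let $Q_y:(0,1)\to\Rset$ be the quantile function of $\theta$ under $\nu'_y$, and set $Q=\inf_{y\in\Omega_1}Q_y$. By \eqref{monotone} for $h'$, we have $Q_w\leq Q_y$ when $w\in y*'z$. Enumerate $\Omega_1$ as $z_1,z_2,\dots$, repeating terms if it is finite, and choose $y_1=z_1$ and $y_{n+1}\in y_n*'z_{n+1}$. Then $Q_{y_n}$ decreases pointwise to $Q$. Hence $\int Q=m_*$, and $Q$ takes at most $1/p$ values, as each $Q_{y_n}$ does. Let $F\subset\Pi\times[-M,M]$ be the finite set that $\theta$ maps onto these values.

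Let $\varepsilon<p$ and $y\in J_\varepsilon$. We have $Q_y\geq Q$ and $\int(Q_y-Q)<\varepsilon$, and $Q_y$ takes each of its values on an interval of length at least $p$. Therefore
\begin{equation}\label{atoms}
\text{each atom of $\nu'_y$ has the form $\varphi+(0,t)$, with $\varphi\in F$ and $0\leq t<\varepsilon/p$.}
\end{equation}

We now show that the neighbours of suitable points have the same property. Put $\eta=\varepsilon+\varepsilon/p$, and take $\varepsilon$ so small that $\eta<p$. Let $y,z\in J_\varepsilon$ and $w\in y*'z$. In the coupling of Lemma \ref{coupling}, the difference between the values of $\theta$ on the increments at $y$ and at $w$ is non-negative, with mean $m(y)-m(w)<\varepsilon$. So each $w'\in B(w,1)$ is paired with some $y'$ for which this difference is less than $\varepsilon/p<1$. The increments of $h$ then agree. Hence $w'\in z*y'$ and $g(z)+g(y')-g(w')<\varepsilon/p$. Applying \eqref{defect} to $z$, $y'$, $w'$ gives $w'\in J_\eta$.

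Finally let $\gamma=h'(w')-h'(w)$. By \eqref{atoms} at both $w$ and $w'$,
$$\gamma=\varphi+(0,t),\qquad-\gamma=\varphi'+(0,t'),$$
with $\varphi,\varphi'\in F$ and $0\leq t,t'<\eta/p$. Thus $(0,-t-t')\in F+F$. As $F$ is finite, this forces $t=t'=0$ once $\varepsilon$ is small enough. So $\nu'_w$ is supported in $F$ for all $w$ in the $h'$-ideal $J_\varepsilon*'J_\varepsilon$.
\end{proof}

\subsection{Complete valuations}\

\begin{defn}
A regular valuation is {\em complete} if there is a finite non-empty set $S\subset I$ such that $\sigma(S*z)=S*z$ for every $z\in I$.
\end{defn}

\begin{thm}\label{complete}
$\T$ admits a complete valuation.
\end{thm}
\begin{proof}
Consider the regular valuations $h:I\to\Rset^k$ for which $\Pi$ spans $\Rset^k$. The zero map, with $k=0$, is one of them, and always $k\leq|\Pi|\leq1/p$. Choose one with $k$ maximal.

Let $\H$ be the commutative monoid, under $*$, of finite non-empty subsets of $I$ on which $h$ is constant. Let $\G$ be its Grothendieck group, so that $[A]=[A']$ if and only if $A*C=A'*C$ for some $C\in\H$. The map $h$ induces a homomorphism on $\G$, whose kernel we denote by $\G_0$. We order each coset of $\G_0$ by declaring
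$$[A_1]-[A_2]\leq[A_3]-[A_4]\quad\text{if}\quad A_1*A_4*C\subset A_3*A_2*C\ \text{ for some } C\in\H.$$
This is a translation invariant partial order. Since $*$ distributes over unions, $[A\cup A']$ is the supremum of $[A]$ and $[A']$ when $h(A)=h(A')$. Hence $\G_0$ is a lattice ordered abelian group.

Fix $y_0\in\Omega_L$ and put $\zeta=[\sigma(y_0)]-[y_0]\geq0$. If $A\in\H$ is contained in $\Omega_L$, Lemma \ref{sigma}b gives $\sigma(A)*y_0=A*\sigma(y_0)$. Thus
\begin{equation}\label{unit}
[\sigma(A)]=[A]+\zeta.
\end{equation}
We claim that $\zeta$ is an order unit of $\G_0$. Let $h(y)=h(z)$, put $n=|y|+|z|$ and choose $w\in\Omega_{(n+1)L}$. Each point of $y*w$ is within distance $n$ of each point of $z*w$. So $y*w\subset\sigma^n(z*w)$ by Lemma \ref{sigma}a, and $[y]-[z]\leq n\zeta$ by \eqref{unit}. Taking finite suprema over $y$ proves the claim.

Suppose that $\zeta\neq0$. Choose an $\ell$-ideal of $\G_0$ that is maximal among those not containing $\zeta$. The quotient has no non-trivial $\ell$-ideal, so by H\"older's theorem it is an ordered subgroup of $\Rset$ \cite[Chapter 2]{BKW}. We obtain a homomorphism $\phi:\G_0\to\Rset$ that preserves suprema and has $\phi(\zeta)=1$. Since $\Rset$ is divisible, $\phi$ extends additively to $\G$. Put $g(y)=\phi([y])$. Then $\phi([A])=\max_Ag$ for $A\in\H$, so \eqref{second} holds.

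By Proposition \ref{refine}, $h'=(h,g)$ is regular. Its set $\Pi'$ of increments projects onto $\Pi$. By \eqref{unit}, $\max_{\sigma(y)}g=g(y)+1$ for all $y\in\Omega_L$. Choosing $y$ in a small enough ideal for $h'$, we see that $(0,1)$ is a sum of elements of $\Pi'$. So $\Pi'$ spans $\Rset^{k+1}$, contrary to the choice of $k$.

Therefore $\zeta=0$, that is, $\sigma(y_0)*C=y_0*C$ for some $C\in\H$. By Lemma \ref{sigma}b, the set $S=y_0*C$ has the required property.
\end{proof}

\section{Highest weights}

We now fix a complete valuation $h$, and show that it determines an irreducible object up to a bounded error.

\subsection{Blocks}\
\medskip

\noindent The classes of the equivalence relation generated by $\sigma$ will be called {\em blocks}. We denote by $K(y)$ the block of $y$. Completeness says that some blocks are finite. To compare their sizes we use a trace.

Let $T=\prod_{\mu\in\Pi}E_{-\mu}E_\mu$, the product being taken in a fixed order. As $L\geq2$, each factor $E_{-\mu}E_\mu$ preserves the linear span $\Cset K$ of any block $K$. For finite $K$ put $\omega(K)=\Tr(T|_{\Cset K})$. At a point of $\Omega$, each factor has diagonal entry at least $1$. So $|K|\leq\omega(K)$ if $K\subset\Omega$. Set $\ell=L+2|\Pi|+1$.

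\begin{lemma}\label{transport}
If $K\subset\Omega_\ell$ is a finite block and $\mu\in\Pi$, then $K'=e_\mu(K)$ is a finite block and $\omega(K')=\omega(K)$.
\end{lemma}
\begin{proof}
By Lemma \ref{sigma}c, $\sigma(K')=K'$. Any two points of a set $e_\mu(y)$ are related by $\sigma$, and if $y'\in\sigma(y)$ then $e_\mu(y')\subset\sigma(e_\mu(y))$. So $K'$ is a single block. Also $e_{-\mu}(K')\subset\sigma(K)=K$. Let $T'$ be the product of the factors of $T$ other than $E_{-\mu}E_\mu$. Letters may be permuted on both $K$ and $K'$, so
$$\omega(K)=\Tr(E_{-\mu}E_\mu T'|_{\Cset K})=\Tr(E_\mu T'E_{-\mu}|_{\Cset K'})=\omega(K').\qedhere$$
\end{proof}

\begin{prop}\label{fibres}
There are an ideal $J_*\subset\Omega$ and an integer $\omega_0$ with the following property. For $y\in J_*$, the block $K(y)$ has at most $\omega_0$ elements and contains every $z\in J_*$ with $h(z)=h(y)$.
\end{prop}
\begin{proof}
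Fix $a\in\Omega$. Replacing $S$ by a suitable $S*z$, we may assume that $S\subset\Omega_{\ell+|a|}$. Each $S_n=S*a^{*n}$ is a finite union of blocks, and is contained in $\Omega_{\ell+|a|+n}$. Let $\omega_0$ be the value of $\omega$ on some block of $S$. We call $y$ {\em tame} if $K(y)$ is finite, lies in $\Omega$, and has $\omega(K(y))=\omega_0$. Such a block has at most $\omega_0$ elements, so its diameter is at most $L\omega_0$.

Let $y\in S_n$ be tame and $w\in y*a$. We may apply Lemma \ref{transport} along a path of length at most $|a|$ from $y$ to $w$, since the blocks met lie in $B(S_n,|a|)\subset\Omega_\ell$. So $w\in S_{n+1}$ is tame. Thus every $\Omega_n$ contains a tame point.

Put $n_0=\ell+L\omega_0$. If $y\in\Omega_{n_0}$ is tame then $K(y)\subset\Omega_\ell$, so the neighbours of $y$ are tame by Lemma \ref{transport}. By Lemma \ref{connected} there is $n_1\geq n_0$ such that any two points of $\Omega_{n_1}$ are joined by a path in $\Omega_{n_0}$. Hence all points of $\Omega_{n_1}$ are tame. We set $J_*=\Omega_{n_1+2|a|}$.

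Let $y,z\in J_*$ with $h(y)=h(z)$. Take $n>|y|+|z|$ and $b\in a^{*n}\subset\Omega_{n-1}$. Choose $y_n\in y*b$ and $z_n\in z*b$. By Lemma \ref{sigma}a they lie in the same block. They are the ends of chains $y_{i+1}\in y_i*a$ and $z_{i+1}\in z_i*a$ in $J_*$, with $y_0=y$ and $z_0=z$. We show by descending induction that $K(y_i)=K(z_i)$.

Assume this for $i+1$. Since $K(y_i)\subset\Omega_L$, the set $K(y_i)*a$ is a union of blocks, by Lemma \ref{sigma}b. It contains $y_{i+1}$, and hence $z_{i+1}$. So $z_{i+1}\in y'*a$ for some $y'\in K(y_i)$. Then $\delta(y',z_i)\leq2|a|$ and $h(y')=h(z_i)$. As $z_i\in\Omega_{2|a|}$, Lemma \ref{sigma}a gives $y'\in K(z_i)$.
\end{proof}

\subsection{The highest weight theorem}\
\medskip

\noindent Let $\Lambda$ be the subgroup of $\Rset^k$ generated by $\Pi$, with the induced order. It is free abelian of some finite rank $r$. We fix a norm on $\Lambda\otimes_{\Zset}\Rset$.

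\begin{thm}\label{main}
Let $\T$ be a finitely generated tensor $C^*$-category with conjugates and commutative fusion rules. There are a totally ordered group $\Lambda\simeq\Zset^r$, a map $h:I\to\Lambda$ whose image generates $\Lambda$, and a constant $C$, such that for all $y,z\in I$,
\begin{itemize}
\item[{\rm a)}] $\max\{h(w):w<yz\}=h(y)+h(z)$,
\item[{\rm b)}] $\|h(y)\|\leq C|y|$,
\item[{\rm c)}] $\delta(y,z)\leq C\,(1+\|h(y)-h(z)\|)$.
\end{itemize}
In particular the fibres of $h$ have bounded cardinality. Moreover,
\begin{itemize}
\item[{\rm d)}] $C^{-1}n^r\leq\#\{y\in I:|y|\leq n\}\leq Cn^r$ for all $n\geq1$.
\end{itemize}
\end{thm}
\begin{proof}
We take the complete valuation $h$ and the group $\Lambda$ fixed above, so that a) holds. Given $y$, choose $z\in\Omega_{|y|}$ and $w\in y*z$. A path of length $|y|$ from $z$ to $w$ shows that $h(y)=h(w)-h(z)$ is a sum of $|y|$ elements of $\Pi$. So $h(I)\subset\Lambda$ and b) holds. Conversely $\Pi\subset h(I)-h(I)$, so $h(I)$ generates $\Lambda$.

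c) Let $n$ be the word length of $h(z)-h(y)$ with respect to $\Pi$. It is at most a constant times $\|h(z)-h(y)\|$. Fix $a\in J_*$, and choose
$$b\in a^{*(n+1)},\qquad y_1\in y*b,\qquad z_1\in z*b.$$
Then $z_1\in J_*$, and $B(y_1,n)\subset J_*$ by \eqref{thick}. Every element of $\Pi$ occurs as an increment at every point of $J_*$. So there is $y_2\in B(y_1,n)$ with $h(y_2)=h(z_1)$. By Proposition \ref{fibres}, $\delta(y_2,z_1)\leq L\omega_0$. Therefore
$$\delta(y,z)\leq2|b|+n+L\omega_0\leq2(n+1)|a|+n+L\omega_0.$$
The fibres of $h$ thus have bounded diameter, and hence bounded cardinality.

d) The upper bound follows from this and b). For the lower bound, let $b\in a^{*(n+1)}$. The image of $B(b,n)$ under $h$ is a ball of radius $n$ for the word metric of $\Lambda$, and $B(b,n)\subset B(\iota,(n+1)|a|+n)$.
\end{proof}

\begin{defn}
We call $h(y)$ the {\em highest weight} of $y$, and $r$ the {\em rank} of $\T$.
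\end{defn}

By d), the rank does not depend on any choice. For the representation category of a connected compact Lie group, or of one of its deformations, it is the usual rank.

\begin{rem}
Let $N\subset M$ be a subfactor of finite index such that the $N$-bimodules generated by $L^2(M)$ have commutative fusion rules. Theorem \ref{main} shows that its principal graph has polynomial growth, of integer degree.
\end{rem}

\section{Characters and dimensions}

We keep the notation of the previous section. Far inside the fusion graph, the blocks are labelled by elements of $\Lambda$, and the fusion matrices act on their Perron--Frobenius vectors by convolution. This replaces the restriction of characters to a maximal torus.

\subsection{The character homomorphism}\

\begin{thm}\label{characters}
There is a unital ring homomorphism $\ch:R(\T)\to\Rset[\Lambda]$, written $\ch(u)=\sum_\kappa c_\kappa(u)e^\kappa$, such that for every object $u$,
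\begin{itemize}
\item[{\rm a)}] each $c_\kappa(u)$ is either $0$ or at least $1$, and $c_\kappa(\overline u)=c_{-\kappa}(u)$,
\item[{\rm b)}] if $u$ is irreducible, the largest $\kappa$ with $c_\kappa(u)\neq0$ is $h(u)$,
\item[{\rm c)}] $\sum_\kappa c_\kappa(u)=\|A_u\|$.
\end{itemize}
\end{thm}
\begin{proof}
For $\lambda\in h(J_*)$, let $K_\lambda$ be the block that contains $J_*\cap h^{-1}(\lambda)$. Put $Z=A_{x^L}^0$. The support of $Zy$ is $\sigma(y)$, so $Z$ restricts to an irreducible non-negative symmetric matrix on $\Cset K_\lambda$. Let $\psi_\lambda$ be its positive eigenvector of norm one. Every non-negative eigenvector of this matrix is a multiple of $\psi_\lambda$.

Fix a non-zero object $u$, and let $\kappa$ be a sum of $|u|$ elements of $\Pi$. For all other $\kappa$, the vector $A_u^\kappa y$ vanishes eventually, and we put $c_\kappa(u)=0$. The following statements hold for $\lambda=h(y)$, eventually in $y$; recall that $K_\lambda\subset B(y,L\omega_0)$. By Proposition \ref{fibres}, $A_u^\kappa$ maps $\Cset K_\lambda$ into $\Cset K_{\lambda+\kappa}$. By Proposition \ref{bochner}, it commutes on $\Cset K_\lambda$ with the $E_\mu$ and with $Z$, which acts there as a sum of words in the $E_\mu$. Hence
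\begin{equation}\label{convolution}
A_u^\kappa\psi_\lambda=c\,\psi_{\lambda+\kappa}
\end{equation}
for some $c\geq0$. The same argument applies to the transpose, and taking scalar products gives $A_{\overline u}^{-\kappa}\psi_{\lambda+\kappa}=c\,\psi_\lambda$ with the same $c$. So $c^2$ is the eigenvalue of $A_{\overline u}^{-\kappa}A_u^\kappa$ at $\psi_\lambda$.

This operator commutes with $E_\mu$ on $\Cset K_\lambda$, and $E_\mu\psi_\lambda$ is a non-zero multiple of $\psi_{\lambda+\mu}$. So $c$ does not change when $y$ is replaced by a neighbour. By Lemma \ref{connected}, $c$ is eventually constant, and we define $c_\kappa(u)$ to be this constant. The map $\ch$ is additive. It is multiplicative because $A_{uv}^\kappa=\sum_\alpha A_u^\alpha A_v^{\kappa-\alpha}$.

a) Since $\psi_\lambda$ is strictly positive, $c^2$ is the spectral radius of $A_{\overline u}^{-\kappa}A_u^\kappa$ on $\Cset K_\lambda$. So $c$ is the norm of the integer matrix $A_u^\kappa|_{\Cset K_\lambda}$. The symmetry was noted above.

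b) By the definition of a valuation, $A_u^\kappa y=0$ for $\kappa>h(u)$, while $A_u^{h(u)}y\neq0$.

c) By what precedes, $D(u)=\sum_\kappa c_\kappa(u)$ is a dimension function. Hence $\|A_u\|\leq D(u)$. By \eqref{thick}, the set of $\lambda$ for which \eqref{convolution} holds contains a translate of any finite subset of $\Lambda$. Let $\psi$ be the sum of the orthonormal vectors $\psi_\lambda$ over a cube of side $n$ in this set. Then $\langle A_u\psi,\psi\rangle/\|\psi\|^2\to D(u)$ as $n\to\infty$.
\end{proof}

\begin{rem}
If $u$ and $\overline u$ generate $\T$, the $\kappa$ with $c_\kappa(u)\neq0$ generate $\Lambda$. So $r\leq\|A_u\|$. A quantum subgroup of $A_u(F)$ with commutative fusion rules therefore has rank at most the size of $F$, just as for closed subgroups of a unitary group.
\end{rem}

\subsection{Growth of dimensions}\
\medskip

\noindent We have no analogue of Weyl's dimension formula. Its main consequence can still be obtained, from the Harnack inequality for random walks on lattices.

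\begin{thm}\label{dimensions}
There are constants $C$ and $s$ such that $\|A_y\|\leq C(1+|y|)^s$ for all $y\in I$.
\end{thm}
\begin{proof}
We may assume that $r\geq1$, since otherwise $I$ is finite. Let $D(y)=\|A_y\|$, which is a dimension function by Theorem \ref{characters}. Let $J\subset J_*$ be an ideal such that $A_x\psi_\lambda=\sum_{\mu\in\Pi}c_\mu(x)\psi_{\lambda+\mu}$ for $\lambda\in h(J)$. Define
$$\Phi(\lambda)=\sum_{w\in K_\lambda}D(w)\psi_\lambda(w),\qquad\lambda\in h(J_*).$$
Blocks have bounded size and diameter. So by \eqref{ratio}, $\Phi(h(w))/D(w)$ is bounded above and below by positive constants on $J_*$. Since $D$ is multiplicative,
$$\sum_{\mu\in\Pi}c_\mu(x)\,\Phi(\lambda+\mu)=D(x)\,\Phi(\lambda),\qquad\lambda\in h(J).$$
Thus $\Phi$ is harmonic on $h(J)$ for the random walk on $\Lambda$ with steps $c_\mu(x)/D(x)$. This walk is symmetric, irreducible and of finite range.

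For such a walk, a positive function that is harmonic on a ball of radius $2n$ in the word metric varies by a bounded factor on the concentric ball of radius $n$, with a bound independent of $n$. See \cite{Delmotte} or \cite[Section 6.3]{LL}. If $B(w,2n)\subset J$, then $h(J)$ contains the ball of radius $2n$ about $h(w)$. We obtain a constant $C_1$ such that
\begin{equation}\label{harnack}
C_1^{-1}\leq D(w')/D(w)\leq C_1\quad\text{if}\quad B(w,2n)\subset J\ \text{ and }\ w'\in B(w,n).
\end{equation}

Fix $a\in J$, and consider any chain $w_0\in I$, $w_{n+1}\in w_n*a$. Then $B(w_n,n-1)\subset J$ by \eqref{thick}, and $\delta(w_n,w_m)\leq|a|\,|m-n|$. It follows that $D(w_m)/D(w_n)$ is bounded above and below for $n\leq m\leq2n+1$, independently of $n$ and of the chain. For large $n$ this takes a bounded number of applications of \eqref{harnack}, and for small $n$ we use \eqref{ratio}. Iterating, we find $C_2$ and $t$ such that
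\begin{equation}\label{chain}
(C_2N^t)^{-1}\leq D(w_N)/D(w_0)\leq C_2N^t,\qquad N\geq1.
\end{equation}
Given $y$, let $N=2|y|+1$, and choose $b\in a^{*N}$ and $w\in y*b$. Then $w$ and $b$ are the $N$-th terms of chains starting at $y$ and at $\iota$. Also $B(b,2|y|)\subset J$ and $\delta(b,w)\leq|y|$. By \eqref{chain} and \eqref{harnack},
$$D(y)\leq C_2N^tD(w)\leq C_1C_2N^tD(b)\leq C_1C_2^2N^{2t}.\qedhere$$
\end{proof}

\section{Applications to compact matrix quantum groups}

\subsection{The Lie property}\
\medskip

\noindent Following \cite{CDPR}, an object is {\em torsion} if the subcategory it generates has finitely many irreducibles.

\begin{thm}\label{noetherian}
Let $\T$ be a finitely generated tensor $C^*$-category with conjugates and commutative fusion rules.
\begin{itemize}
\item[{\rm a)}] Every subcategory of $\T$ is finitely generated. Equivalently, every increasing chain of subcategories stabilizes.
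\item[{\rm b)}] The torsion objects form a subcategory with finitely many irreducibles.
\end{itemize}
\end{thm}
\begin{proof}
a) Let $H\subset I$ be the set of irreducibles of a subcategory. Let $H_n$ be the set of irreducibles of the subcategory generated by $H\cap B(\iota,n)$. Suppose that $H_n\neq H$ for all $n$. Then there are $y_j\in H$, of strictly increasing lengths $n_j$, with $y_j\notin H_{n_j-1}$. We have
\begin{equation}\label{short}
\delta(w,y_j)\geq n_j\quad\text{for all } w\in H_{n_j-1}.
\end{equation}
Indeed, otherwise $y_j<vw$ for some $v\in I$ with $|v|<n_j$. Then $v<y_j\overline w$, so $v\in H$, and $y_j\in H_{n_j-1}$.

Let $C$ be as in Theorem \ref{main}. By part c) of that theorem, $\|h(y_j)\|\to\infty$. After passing to a subsequence, we may assume that the $h(y_j)$ are non-zero and that the unit vectors $h(y_j)/\|h(y_j)\|$ are within $1/(2C^2)$ of each other. For $j>1$, let $m$ be the integer part of $\|h(y_j)\|/\|h(y_1)\|$, and choose $w\in y_1^{*m}\subset H_{n_j-1}$. Then $h(w)=m\,h(y_1)$, so
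$$\|h(w)-h(y_j)\|\leq\frac{\|h(y_j)\|}{2C^2}+\|h(y_1)\|.$$
Parts b) and c) of Theorem \ref{main} now give $\delta(w,y_j)\leq n_j/2+C(1+\|h(y_1)\|)$. For large $j$ this contradicts \eqref{short}.

b) If $y\in I$ is torsion, then $h$ takes finitely many values on $\bigcup_ny^{*n}$, so $h(y)=0$. The fibre $h^{-1}(0)$ is finite. By commutativity, two subcategories with finitely many irreducibles generate one of the same kind. So the torsion objects form a subcategory.
\end{proof}

Let $G$ be a compact quantum group, with dense Hopf $^*$-algebra $\Q_G$. Subcategories of $\Rep(G)$ correspond to quotient quantum groups of $G$, that is, to Hopf $^*$-subalgebras of $\Q_G$. We write $\Rep(G)^t$ for the torsion subcategory. We refer to \cite{CDPR} for the identity component $\go$, for normal subcategories and for the torsion degree.

\begin{cor}\label{lietype}
Let $G$ be a compact matrix quantum group with commutative fusion rules.
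\begin{itemize}
\item[{\rm a)}] $G$ is of Lie type. Every quotient of $G$ is a compact matrix quantum group.
\item[{\rm b)}] $G$ has a largest finite quotient, with representation category $\Rep(G)^t$. The torsion degree of $G$ is finite.
\item[{\rm c)}] $\go$ is normal and $\go\backslash G$ is finite if and only if $\Rep(G)^t$ is normal.
\end{itemize}
\end{cor}
\begin{proof}
Part a) and the first claim in b) restate Theorem \ref{noetherian}. The torsion degree is the first ordinal at which a certain increasing sequence of subcategories stabilizes \cite[Section 5.2]{CDPR}, so it is finite by a). By \cite[Section 5.5]{CDPR}, $\go$ is normal with $\go\backslash G$ finite if and only if $\Rep(G)^t$ is tensorial, finite and normal. The first two conditions hold by b).
\end{proof}

The remaining condition in c) cannot be omitted.

\begin{ex}\label{notnormal}
Let $\epsilon=\mathrm{diag}(1,-1,-1)\in\SO(3)$, and let the group $\{1,\gamma\}$ of order two act on $C(\SO(3))$ through conjugation by $\epsilon$. The crossed product is a compact matrix quantum group $G$ in which $\gamma$ is group-like \cite{Wang_crossed}. The automorphism is inner, so $G$ has the fusion rules of $\SO(3)\times\Zset/2\Zset$. Its irreducible torsion representations are $\iota$ and $\gamma$.

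Let $u$ be the standard representation of $\SO(3)$. By \cite[Section 3.3]{CDPR}, normality of $\Rep(G)^t$ would require the elements $\sum_iu_{ij}^*\gamma u_{is}$ to lie in the span of $1$ and $\gamma$. They equal $f_{js}\gamma$, where $f_{js}(g)=(g^{-1}\epsilon g\epsilon)_{js}$. These functions are not all constant, since $\epsilon$ is not central.
\end{ex}

\subsection{Coamenability and growth}\
\medskip

\noindent For a compact matrix quantum group $G$, put $b(n)=\sum_{|y|\leq n}(\dim y)^2$. This is the dimension of the span of all products of $n$ coefficients of $x$. So $b(n)$ is bounded by a polynomial if and only if $\Q_G$ has finite Gelfand--Kirillov dimension, which is proposed in \cite{DPR} as the topological dimension of $G$.

\begin{cor}\label{growth}
Let $G$ be a compact matrix quantum group with commutative fusion rules. If $G$ is coamenable, then $\Q_G$ has finite Gelfand--Kirillov dimension. Otherwise $\lim b(n)^{1/n}>1$.
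\end{cor}
\begin{proof}
If $G$ is coamenable, then $\dim y=\|A_y\|$ for all $y$, by the Kesten criterion \cite{Banica}, \cite[Section 2.7]{NT}. Theorems \ref{main}d and \ref{dimensions} give $b(n)=O(n^{r+2s})$. If $\lim b(n)^{1/n}=1$, then $G$ is coamenable by \cite{BV}; see \cite[Theorem 4.6]{DPR} for the non-Kac case.
\end{proof}

\begin{rem}
We have not shown that $R(\T)$ is finitely generated as a ring, which would be the full analogue of Segal's theorem. Nor have we constructed a Weyl group acting on $\Lambda$. Both questions seem to require a description of the fusion graph near the boundary of the cone spanned by the highest weights.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BCH} S.~Bai, H.~Cheng, B.~Hua, {\em Bounded-degree graphs with nonnegative Ollivier--Ricci curvature have polynomial volume growth}, arXiv:2612.08697.

\bibitem{BE} D.~Bakry, M.~\'Emery, {\em Diffusions hypercontractives}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

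\bibitem{Banica} T.~Banica, {\em Representations of compact quantum groups and subfactors}, J. Reine Angew. Math. {\bf 509} (1999), 167--198.

\bibitem{BV} T.~Banica, R.~Vergnioux, {\em Growth estimates for discrete quantum groups}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. {\bf 12} (2009), 321--340.

\bibitem{BKW} A.~Bigard, K.~Keimel, S.~Wolfenstein, {\em Groupes et anneaux r\'eticul\'es}, Lecture Notes in Math. 608, Springer, 1977.

\bibitem{BB} C.~Brena, E.~Bru\`e, {\em Ollivier--Ricci curvature on groups of polynomial growth}, arXiv:2608.14232.

\bibitem{BCN} A.~E.~Brouwer, A.~M.~Cohen, A.~Neumaier, {\em Distance-regular graphs}, Springer, 1989.

\bibitem{CP} A.~Chirvasitu, I.~Patri, {\em Topological automorphism groups of compact quantum groups}, arXiv:1701.03885.

\bibitem{CDPR} L.~S.~Cirio, A.~D'Andrea, C.~Pinzari, S.~Rossi, {\em Connected components of compact matrix quantum groups and finiteness conditions}, arXiv:1210.1421.

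\bibitem{DPR} A.~D'Andrea, C.~Pinzari, S.~Rossi, {\em Polynomial growth of discrete quantum groups, topological dimension of the dual and $^*$-regularity of the Fourier algebra}, Ann. Inst. Fourier {\bf 67} (2017), 2003--2027.

\bibitem{Delmotte} T.~Delmotte, {\em Parabolic Harnack inequality and estimates of Markov chains on graphs}, Rev. Mat. Iberoamericana {\bf 15} (1999), 181--232.

\bibitem{Gromov} M.~Gromov, {\em Almost flat manifolds}, J. Differential Geom. {\bf 13} (1978), 231--241.

\bibitem{HI} F.~Hiai, M.~Izumi, {\em Amenability and strong amenability for fusion algebras with applications to subfactor theory}, Internat. J. Math. {\bf 9} (1998), 669--722.

\bibitem{KW} D.~Kazhdan, H.~Wenzl, {\em Reconstructing monoidal categories}, Adv. Soviet Math. {\bf 16}, Part 2 (1993), 111--136.

\bibitem{LL} G.~F.~Lawler, V.~Limic, {\em Random walk: a modern introduction}, Cambridge University Press, 2010.

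\bibitem{LR} R.~Longo, J.~E.~Roberts, {\em A theory of dimension}, $K$-Theory {\bf 11} (1997), 103--159.

\bibitem{NT} S.~Neshveyev, L.~Tuset, {\em Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, Soc. Math. France, 2013.

\bibitem{NY1} S.~Neshveyev, M.~Yamashita, {\em Classification of non-Kac compact quantum groups of $\SU(n)$ type}, Int. Math. Res. Not. (2016), 3356--3391.

\bibitem{NY2} S.~Neshveyev, M.~Yamashita, {\em Poisson boundaries of monoidal categories}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 50} (2017), 927--972.

\bibitem{Ollivier} Y.~Ollivier, {\em Ricci curvature of Markov chains on metric spaces}, J. Funct. Anal. {\bf 256} (2009), 810--864.

\bibitem{Segal} G.~Segal, {\em The representation ring of a compact Lie group}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 34} (1968), 113--128.

\bibitem{Wang_crossed} S.~Wang, {\em Tensor products and crossed products of Woronowicz $C^*$-algebras}, Proc. London Math. Soc. {\bf 71} (1995), 695--720.

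\bibitem{Wang_problems} S.~Wang, {\em Problems in the theory of quantum groups}, Banach Center Publ. {\bf 40} (1997), 67--78.

\bibitem{Wang} S.~Wang, {\em Simple compact quantum groups I}, J. Funct. Anal. {\bf 256} (2009), 3313--3341.

\bibitem{W} S.~L.~Woronowicz, {\em Compact matrix pseudogroups}, Comm. Math. Phys. {\bf 111} (1987), 613--665.

\end{thebibliography}

\end{document}
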